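\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Md}{\dot{\mathcal{M}}}

\begin{document}

\title{Sharp luminosity bounds for transonic accretion flow\\ in arbitrary dark matter halos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical solutions for a few dark matter (DM) profiles indicate that a halo brightens the hot transonic flow onto a supermassive black hole, and the effect has been linked to the central DM spike. We treat the same relativistic model analytically, for arbitrary profiles and with no expansion in the halo mass. Suppose that two flows have equal energy, angular momentum, entropy and accretion rate, and that the DM densities cross once. We prove that the flow in the \emph{less} concentrated halo is hotter, denser, slower and brighter at every radius. We then find the exact extremes of the luminosity over all halos of bounded mass. Hollow halos are the brightest and centrally packed halos the faintest, and both have elementary metrics. For large disks we derive the luminosity relative to vacuum. It exceeds unity for every extended halo in an explicit parameter range, whereas a spike steeper than $r^{-2}$ dims the disk.
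\end{abstract}

\section{Introduction}

A supermassive black hole (BH) at the center of a galaxy sits inside a halo of dark matter (DM), and its growth is expected to pull the inner halo into a spike~\cite{GS,SFW}. Accreting gas responds to the gravity of this matter, so its radiation carries information about the halo. Chowdhury, Sen, Chakrabarti and Das~\cite{C1,C2} integrated the equations of hot, inviscid, low angular momentum flow for Hernquist, Navarro--Frenk--White (NFW), Einasto and spike profiles. They found that the bremsstrahlung luminosity grows with halo mass and compactness, traced the excess to the inner flow, and proposed it as a probe of the spike. Patra and Majhi~\cite{PM} also found an enhancement in the Hernquist-type metric of~\cite{Cardoso}. Later studies cover a parametrized class of static metrics~\cite{Yadav} and thin disks in halos~\cite{Zhao}.

These works compute particular profiles for particular flow parameters. Since the true profile is unknown, a probe requires statements that hold for all of them. We prove three such statements for the model of~\cite{C1,C2}. Theorem~\ref{th:order} orders the flows in two halos at every radius. Theorem~\ref{th:ext} identifies the brightest and faintest halos under a mass bound, and so gives optimal profile-independent limits. Both hold for any disk size and any halo mass. Theorem~\ref{th:large} decides when a halo brightens a large disk relative to vacuum.

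Some of our tools are familiar. Locating the critical point at the absolute minimum of a flux function goes back to Bondi~\cite{Bondi}, and was used for galactic potentials in~\cite{Korol}. That distant DM acts as a constant redshift is known from ringdown studies~\cite{Cardoso,Bhowmik}. Arguments based on a single crossing are classical in the theory of inequalities~\cite{KN}. To our knowledge, the ordering of transonic flows and the resulting bounds are new.

\section{Formalism and Methodology}

\subsection{Spacetime Geometry}

We set $G=c=M_{\rm BH}=1$. The halo is an Einstein cluster~\cite{Einstein,Cardoso}, which has no radial pressure:
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2,\qquad
m'=4\pi r^2\rho_{\rm DM},\qquad \frac{f'}{f}=\frac{2m}{r(r-2m)} .
\end{equation}
With $f(\infty)=1$, the last equation integrates to
\begin{equation}\label{eq:psi}
f=f_0\,e^{-2\psi},\qquad f_0=1-\frac2r,\qquad
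\psi(r)=\int_r^\infty\frac{[m(x)-1]\,dx}{(x-2)[x-2m(x)]} .
\end{equation}
By a \emph{halo} we mean any bounded nondecreasing function $m$ on $r>2$ with $1\le m<r/2$ and finite depth $\Psi=\psi(2)$. Jumps of $m$ are allowed and represent thin shells. The potential $\psi$ is nonincreasing in $r$, and its integrand increases with $m$. In particular $f\le f_0$. A subscript $0$ refers to vacuum, except in the halo scale radius $a_0$.

\subsection{Hydrodynamics of the Flow}

The gas is an electron--proton plasma with the relativistic equation of state of~\cite{CR}. Put $\theta=p/\rho=2k_BT/(m_e+m_p)$. For $j=e,p$, put $\mu_j=m_j/(m_e+m_p)$ and $x_j=\theta/2\mu_j$. The specific enthalpy and the polytropic index are
\begin{equation}\label{eq:eos}
h=h_e+h_p,\qquad h_j=2\theta+\frac{2\mu_j}{3x_j+2},\qquad
N=\frac{dh}{d\theta}-1=3-\sum_j\frac{3}{(3x_j+2)^2} .
\end{equation}
Thus $N$ increases from $3/2$ to $3$. On an adiabat $\rho=\K\varrho(\theta)$, where $d\ln\varrho/d\ln\theta=N$ and the constant $\K$ fixes the entropy. Define
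\begin{equation}
\sigma=\varrho\sqrt\theta,\qquad b=\frac{d\ln h}{d\ln\theta},\qquad
w^2=\frac{d\ln h}{d\ln\sigma}=\frac{b}{N+1/2} .
\end{equation}
The speed $w$ is the critical speed of the disk, written $w^2=2C_s^2/(\Gamma+1)$ in~\cite{C2}.

\begin{lemma}\label{lem:eos}
The functions $b$ and $w$ increase with $\theta$, and $b<1$, $w^2<1/2$ and $w^2\le\frac12\ln h$. Moreover,
\begin{equation}\label{eq:dw}
\frac{dw^2}{d\ln h}=\frac{1-b-\delta}{N+1/2},\qquad
\delta=\frac{\theta\,dN/d\theta}{(N+1)(2N+1)}\le\frac2{45} .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives the identity in \eqref{eq:dw}, together with
\[
\theta\frac{dN}{d\theta}=\sum_j\frac{18x_j}{(3x_j+2)^3},\qquad
1-b=\sum_j\frac{h_j}{h}\,\omega(x_j),\qquad
\omega(x)=\frac{6x+2}{(3x+2)(6x^2+4x+1)} .
\]
Each term of the first sum is at most $2/9$, and $(N+1)(2N+1)\ge10$, so $\delta\le2/45$. Comparing coefficients shows that each term is also at most $2\omega(x_j)$. The function $\omega$ is positive and decreasing, while $x_p<x_e$ and $h_p>h_e$. Hence
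$\delta\le\frac25\omega(x_p)<\frac12\omega(x_p)\le1-b$.
It follows that $0<dw^2/d\ln h<1/2$, which gives the remaining claims.
\end{proof}

The flow is steady and equatorial and occupies $2<r\le R$, where $R=r_{\rm edge}>4$. It conserves $\E=-hu_t$ and $\lambda=-u_\phi/u_t$, and we assume throughout that $\E>1$ and $0\le\lambda\le4$. Let $v$ be the radial speed in the corotating frame, $\gamma=(1-v^2)^{-1/2}$ and $y=\lambda^2f/r^2$. As in~\cite{C2}, the half-thickness is $H=\sqrt{\theta r^3(1-y)}$ and the accretion rate is $\dot M=4\pi r\rho H\gamma v\sqrt f$. The equations of motion have the first integrals
\begin{align}
h\gamma&=B:=\E\sqrt{(1-y)/f},\label{eq:bern}\\
\Md:=\frac{\dot M}{4\pi\K}&=F(r,f,\theta):=r^{5/2}\sqrt{f(1-y)}\,\sigma\gamma v=\E r^{5/2}(1-y)\frac{\sigma v}{h},\label{eq:flux}
\end{align}
where $v$ is eliminated from $F$ by \eqref{eq:bern}. The constant $\Md$ is the entropy accretion rate. Since $f\le f_0$, we have $y\le\lambda^2/27$ and $(1-y)/f\ge1+2(r-4)^2/[r^2(r-2)]$. Thus $B\ge\E>1$. At fixed $r$,
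\begin{equation}\label{eq:partials}
\frac{\partial\ln F}{\partial\ln\sigma}=1-\frac{w^2}{v^2},\qquad
-2\frac{\partial\ln F}{\partial\ln f}=k:=\frac{1+v^{-2}}{1-y}-2=\frac{1-v^2+2v^2y}{v^2(1-y)}>0 .
\end{equation}

Let $\theta_h$ be the hydrostatic temperature, defined by $h(\theta_h)=B$. As $\theta$ runs from $0$ to $\theta_h$ at fixed $r$ and $f$, the speed $v$ falls to zero and $w$ rises. Hence $F$ rises from zero to a single maximum, at the temperature $\theta_*$ where $v=w$, and then returns to zero. The maximum is
\begin{equation}\label{eq:Q}
Q(r,f)=\E r^{5/2}(1-y)Z(\theta_*),\qquad Z=\sigma w/h .
\end{equation}
It is strictly decreasing in $f$ by \eqref{eq:partials}. The function $Z$ increases from $0$ to $\infty$, so $Q_0(r)=Q(r,f_0)$ diverges as $r\to2$ and as $r\to\infty$.

For $\Md<Q$, equation \eqref{eq:flux} has a cold supersonic root ($v>w$) and a hot subsonic root ($v<w$). They merge at $\Md=Q$, and we count the merged root as both. A continuous transonic flow needs $\Md\le Q$ everywhere, with equality at its critical point $r_c$. Therefore
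\begin{equation}\label{eq:min}
\Md[m]=\min_{2<r\le R}Q(r,f(r)) .
\end{equation}
Conversely, taking the subsonic root outside a minimizer and the supersonic root inside it gives such a flow. This covers every shock-free solution of~\cite{C2} that connects the edge to the horizon, whatever its topology. If there are several minimizers, we take $r_c$ to be the innermost. We admit $r_c=R$ as a limiting case.

Three consequences will be used below.
\begin{itemize}
\item $\Md[m]$ is nondecreasing in $m$.
\item Since $Q\ge Q_0$, the radius $r_c$ stays in a compact subset of $(2,\infty)$ as long as $\Psi$ is bounded. Hence $\Md$ is continuous under uniform convergence of $\psi$.
\item The temperature is bounded uniformly for bounded $\E$ and $\Psi$. Indeed, $h\le\E e^{\Psi}f_0(r_c)^{-1/2}$ on the subsonic part, and $Z(\theta)\le\Md/[\E r^{5/2}(1-y)]$ on the supersonic part.
\end{itemize}

\subsection{Emission}

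We use the bremsstrahlung prescription of these studies, as written in Eqs.~(26)--(30) of~\cite{PM}. The electron temperature is a fixed fraction of $T$. In suitable frequency units the emissivity is proportional to $\rho^2\theta^{-1/2}(1+\alpha\theta)e^{-\nu(1+z)/\theta}$. The constant $\alpha\ge0$ accounts for electron--electron emission and relativistic corrections. At inclination $i$, the frequency shift is
\[
1+z=\frac{\E(1+\beta)}{hf},\qquad \beta=\frac{\lambda f}{r}\sin i\sin\phi .
\]
Integrating with the volume element $2Hr\,dr\,d\phi$, and then over frequency, gives
\begin{align}
L_\nu&\propto\K^2\int_2^R\!\!\oint\ell_\nu\,d\phi\,dr, &
\ell_\nu&=r^{5/2}\sqrt{1-y}\,\varrho^2(1+\alpha\theta)e^{-\nu/\vartheta},\qquad \vartheta=\frac{\theta}{1+z},\label{eq:Lnu}\\
L&\propto\K^2\int_2^R\ell\,dr, &
\ell&=r^{5/2}\sigma^2(1+\alpha\theta)\,hf\sqrt{\frac{1-y}{1-yf\sin^2i}} .\label{eq:L}
\end{align}
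The omitted constants do not depend on the halo. At fixed $\dot M$ we have $\K^2\propto\Md^{-2}$.

Our bolometric results need no further assumption. The spectral results use
\begin{equation}\label{eq:cond}
b\le\frac{1+\cos i}{3-\cos i}\quad\text{on the subsonic part of the flow.}
\end{equation}
This always holds for $i=0$. Since $b\le4\theta/(1+5\theta/2)$, it holds at every inclination if $T\le5\times10^{11}$\,K, and for $i\le45^\circ$ if $T\le1.8\times10^{12}$\,K.

\section{Results and Discussion}

Flows are always compared at equal $\E$, $\lambda$ and $R$.

\subsection{Ordering of the Flows}

Lowering $f$ at fixed $\Md$ heats subsonic gas and cools supersonic gas. The following lemma shows that the speed and the observed emission respond in step with the temperature.

\begin{lemma}\label{lem:local}
Fix $r$, and let $(f_1,\theta_1)$ and $(f_2,\theta_2)$ solve \eqref{eq:flux} with the same $\Md$. Assume one of the following:
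\begin{enumerate}
\item[(a)] both states are supersonic and $f_2\ge f_1$;
\item[(b)] state 1 is supersonic and state 2 is subsonic;
\item[(c)] both states are subsonic and $f_2\le f_1$.
\end{enumerate}
Then $\theta_2\ge\theta_1$, $v_2\le v_1$ and $\ell_2\ge\ell_1$, with strict inequalities if $f_1\ne f_2$. Also $\ell_{\nu,2}\ge\ell_{\nu,1}$ for all $\nu$ and $\phi$, provided that state 2 is supersonic or obeys \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Since $Q$ decreases with $f$, both roots exist for all $f\le\hat f=\max(f_1,f_2)$. In case (b), join the two states by three legs. First follow the supersonic root from $f_1$ up to $\hat f$. Next raise $\theta$ at fixed $f=\hat f$ until the subsonic root is reached. Finally follow the subsonic root from $\hat f$ down to $f_2$. Case (a) needs only the first leg, and case (c) only the last.

Let $D=d\ln f/d\ln\sigma$ along this path. On the middle leg $D=0$. On the other two, \eqref{eq:partials} gives
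\begin{equation}
D=\frac{2(v^2-w^2)(1-y)}{1-v^2+2v^2y} .
\end{equation}
This is nonnegative on the first leg and nonpositive on the last, so $\sigma$ and $\theta$ increase along the whole path. For $v\le w$ we have $(w^2-v^2)/(1-v^2)\le w^2$. On all three legs, therefore,
\begin{equation}\label{eq:D}
D\ge-2w^2(1-y),\qquad \frac{yD}{1-y}\le1 .
\end{equation}
By \eqref{eq:bern}, $d\ln\gamma/d\ln\sigma=-w^2-D/[2(1-y)]$. This is negative wherever $v>0$, because the first inequality in \eqref{eq:D} is then strict. So $v$ decreases.

For the emission, \eqref{eq:D} gives
\begin{equation}\label{eq:amp}
\frac{d\ln(\varrho^2\sqrt{1-y})}{d\ln\sigma}=\frac{2N}{N+1/2}-\frac{yD}{2(1-y)}\ge1 .
\end{equation}
Next, $|\beta|\le\sqrt y\sin i$, and completing the square in $\sqrt y$ shows that $(1-y)(1+\cos i)\le2(1-\sqrt y\sin i)$. Hence
\begin{equation}\label{eq:col}
\frac{d\ln\vartheta}{d\ln\sigma}=\frac1{N+1/2}+w^2+\frac{D}{1+\beta}
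\ge w^2\Big(\frac1b+1-\frac4{1+\cos i}\Big) .
\end{equation}
The derivative is positive when $D\ge0$. On the last leg $b\le b(\theta_2)$, so \eqref{eq:cond} makes it nonnegative there as well. Together with \eqref{eq:amp}, this proves the claim for $\ell_\nu$.

The frequency integral of $\ell_\nu$ is $r^{5/2}\sqrt{1-y}\,\varrho^2(1+\alpha\theta)\vartheta$. Adding \eqref{eq:amp} and \eqref{eq:col}, we find that its logarithmic derivative is at least $3/2$ when $D\ge0$, and at least $2-3w^2>1/2$ when $D\le0$. Integration over $\phi$ proves the claim for $\ell$.
\end{proof}

\begin{theorem}\label{th:order}
Let the flows in halos $m_1$ and $m_2$ have the same $\dot M$ and $\K$, and critical radii $r_1$ and $r_2$. Suppose that for some $s\in[r_2,\infty]$,
\begin{equation}\label{eq:cross}
m_2\le m_1\ \text{ for } r<s,\qquad m_2\ge m_1\ \text{ for } r>s .
\end{equation}
Then $r_2\le r_1$, and at every radius of the disk
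\[
T_2\ge T_1,\qquad \rho_2\ge\rho_1,\qquad v_2\le v_1,\qquad \ell_2\ge\ell_1 .
\]
Moreover, $L_2>L_1$ unless $f_1=f_2$ throughout the disk. If flow 2 obeys \eqref{eq:cond}, then $L_{\nu,2}\ge L_{\nu,1}$ at every frequency. The requirement $s\ge r_2$ follows from the other hypotheses unless $m_1=m_2$ beyond $r_2$.
\end{theorem}

\begin{proof}
Let $\Delta=\ln(f_2/f_1)$. By \eqref{eq:psi} and \eqref{eq:cross}, $\Delta$ is nonincreasing for $r\le s$ and nondecreasing for $r\ge s$, and it vanishes at infinity. Thus $\Delta\le0$ for $r\ge s$.

The two flows share $\Md$, so \eqref{eq:min} gives $Q(r_2,f_2)=\Md\le Q(r_2,f_1)$. Since $Q$ decreases with $f$, this means $\Delta(r_2)\ge0$. In the same way $\Delta(r_1)\le0$. If $s<r_2$, the first inequality forces $\Delta=0$ beyond $r_2$, which proves the last assertion. For $s\ge r_2$ we obtain
\[
\Delta\ge0\ \text{ for } r\le r_2,\qquad \Delta\le0\ \text{ for } r\ge r_1 .
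\]
If $r_1<r_2$, then $\Delta(r_1)=0$. This makes $r_1$ a minimizer for halo 2 as well, contradicting the choice of $r_2$ as the innermost one. So $r_2\le r_1$.

Case (a) of Lemma~\ref{lem:local} now applies for $r\le r_2$, case (b) for $r_2\le r\le r_1$, and case (c) for $r\ge r_1$. Since $\K$ is common to both flows, all the claims follow.
\end{proof}

\begin{corollary}\label{cor:dens}
At equal $\dot M$ and $\K$, the conclusions of Theorem~\ref{th:order} hold whenever $\rho_{{\rm DM},1}\ge\rho_{{\rm DM},2}$ inside some radius and $\rho_{{\rm DM},1}\le\rho_{{\rm DM},2}$ outside it.
\end{corollary}

\begin{proof}
The difference $m_1-m_2$ rises from zero and then falls, so \eqref{eq:cross} holds for some $s$. If the difference vanishes beyond $r_2$, it is nonnegative everywhere and we may take $s=\infty$.
\end{proof}

For two members of the Hernquist, NFW or Einasto family of~\cite{C2}, the ratio $\rho_{{\rm DM},1}/\rho_{{\rm DM},2}$ is nonincreasing in $r$ when halo 1 has the smaller scale radius. At equal $\dot M$ and $\K$, the larger halo is therefore the brighter. This is an exact counterpart of the growth of $L$ with halo mass at fixed compactness seen in~\cite{C1}.

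Theorem~\ref{th:order} also isolates the effect of a spike. Suppose that DM is moved inward within the supersonic region. Then $Q$ is unchanged for $r\ge r_c$ and can only increase for $r<r_c$, so $\Md$ is unchanged. The theorem applies with $s=\infty$, and the luminosity strictly \emph{decreases}.

\subsection{The Brightest and the Faintest Halo}

Fix a halo $\bar m$ as a ceiling, and consider all halos $m\le\bar m$. Define the \emph{hollow} and \emph{packed} halos by
\begin{equation}
m^+_s(r)=\begin{cases}1,&r<s,\\ \bar m(r),&r\ge s,\end{cases}
\qquad\qquad m^-_q(r)=\min\{\bar m(r),q\},
\end{equation}
where $2\le s\le\infty$ and $1\le q\le\bar m(\infty)$.

The natural ceiling is $\bar m=1$ for $r<4$ and $\bar m=\min\{r/3,\,1+M_{\rm halo}\}$ for $r\ge4$. It imposes the inner cutoff used in~\cite{C2}, the limit $m\le r/3$ for circular DM orbits, and a total DM mass of at most $M_{\rm halo}$. Both families then have elementary metrics. We have $f\propto1-2m/r$ where $m$ is constant and $f\propto r^2$ where $m=r/3$, and continuity fixes the constants. For $s\ge\max\{4,3(1+M_{\rm halo})\}$, the hollow halo is a single thin shell.

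\begin{theorem}\label{th:ext}
Let $\Md_0\le\Md\le\Md[\bar m]$. There is a largest $s$ with $\Md[m^+_s]=\Md$, and a smallest $q$ with $\Md[m^-_q]=\Md$. For every halo $m\le\bar m$ with $\Md[m]=\Md$, at a common $\dot M$,
\begin{equation}\label{eq:sandwich}
L[m^-_q]\le L[m]\le L[m^+_s] .
\end{equation}
Equality requires $f$ to agree with the extremal one throughout the disk. The same ordering holds for $T$, $\rho$ and $\ell$ at every radius, and the reverse ordering holds for $v$ and $r_c$. It holds for $L_\nu$ at every frequency if the hollow flow obeys \eqref{eq:cond}. Consequently, with either $\dot M$ or $\K$ held fixed,
\begin{equation}\label{eq:sup}
\sup_{m\le\bar m}L[m]=\sup_sL[m^+_s],\qquad \inf_{m\le\bar m}L[m]=\inf_qL[m^-_q] .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:psi} and dominated convergence, the potentials of both families depend continuously on their parameters, uniformly in $r$. So $\Md[m^+_s]$ is continuous and nonincreasing in $s$, and $\Md[m^-_q]$ is continuous and nondecreasing in $q$. Both run between $\Md_0$ and $\Md[\bar m]$, which proves that $s$ and $q$ exist.

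For the upper bound, take $m_1=m$ and $m_2=m^+_s$. They satisfy \eqref{eq:cross}, and it remains to show that $r_2\le s$. This is clear if $s\ge R$. Otherwise let $s_n\downarrow s$, and let $c_n$ be the critical radius for $m^+_{s_n}$. By the maximality of $s$, we have $\Md[m^+_{s_n}]<\Md$. So the functions $Q$ of $m^+_{s_n}$ and $m^+_s$ differ at $c_n$. They agree for $r\ge s_n$, and therefore $c_n<s_n$. Any limit point of the $c_n$ is a minimizer for $m^+_s$ lying in $(2,s]$. Thus $r_2\le s$, and Theorem~\ref{th:order} applies.

For the lower bound, take $m_1=m^-_q$ and $m_2=m$. They satisfy \eqref{eq:cross} with crossing radius $s'=\inf\{r:m(r)>q\}$. Either $s'=\infty$, or $m_2>m_1$ for all $r>s'$. In both cases Theorem~\ref{th:order} applies. The flow in $m$ is cooler than the hollow flow and has a smaller subsonic region, so it inherits \eqref{eq:cond}.

Finally, every halo $m\le\bar m$ has $\Md_0\le\Md[m]\le\Md[\bar m]$, and both families lie below $\bar m$. This gives \eqref{eq:sup}.
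\end{proof}

The bounds \eqref{eq:sandwich} are attained, so they cannot be improved. They reduce an optimization over all density profiles to two one-parameter families. If the halo mass is left free, the upper bound becomes a vacuum solution.

\begin{corollary}\label{cor:red}
For every halo there is a $t\in[\psi(R),\Psi]$ such that the lapse $f_0e^{-2t}$ gives the same $\Md$. At equal $\dot M$, its flow bounds that of the halo in the sense of Theorem~\ref{th:order}. Thus, at given $\dot M$ and $\K$, the brightest halo has no DM inside the disk.
\end{corollary}

\begin{proof}
The value $t$ exists by monotonicity and continuity of $\Md$. The function $\Delta=2(\psi-t)$ is nonincreasing on the disk, so the proof of Theorem~\ref{th:order} applies with $s=\infty$. The lapse $f_0e^{-2t}$ is realized by taking $m=1$ for $r<R$ and $m=\min\{r/3,q\}$ for $r\ge R$, with a suitable $q$.
\end{proof}

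By \eqref{eq:bern} and \eqref{eq:flux}, this bounding flow has the temperature and speed of the Schwarzschild flow with parameters $(\E e^t,\lambda e^{-t})$.

\subsection{Comparison with the Vacuum Black Hole}

We now fix $\dot M$, as in~\cite{C2}, and compare with vacuum. Two effects compete. The halo heats the subsonic gas, but it also raises $\Md$, which lowers the prefactor $\K^2$ in \eqref{eq:L}. The first effect is controlled by $\ell_h$, the value of $\ell$ at the hydrostatic temperature.

\begin{lemma}\label{lem:hyd}
Let $\chi=\Md/Q\le1$. Then $\ell\le\ell_h$ everywhere, and $\ell\ge e^{-3\chi^2}\ell_h$ on the subsonic part of the flow.
\end{lemma}

\begin{proof}
At fixed $r$ and $f$ we have $2\le\partial\ln\ell/\partial\ln\sigma\le2+w^2+(N+\frac12)^{-1}\le3$. Since $\theta<\theta_h$, the upper bound follows. On the subsonic root $\sigma\ge\sigma_*$, so \eqref{eq:flux} gives $\gamma v\le\chi w_*/\sqrt{1-w_*^2}$. Therefore
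\[
\ln\frac{\sigma_h}{\sigma}=\int_\theta^{\theta_h}\frac{d\ln h}{w^2}\le\frac{\ln\gamma}{w_*^2}\le\frac{\gamma^2v^2}{2w_*^2}\le\chi^2 . \qedhere
\]
\end{proof}

No halo brightens every flow.

\begin{proposition}\label{prop:dim}
For every nonempty halo and every $R>4$, we have $L/L_0\to0$ as $(\E,\lambda)\to(1,4)$.
\end{proposition}

\begin{proof}
In vacuum $B\to1$ at $r=4$, and at no other radius of the disk. Hence $\Md_0\to0$ and $r_c\to4$. By Lemma~\ref{lem:hyd}, $\ell$ stays bounded below near $r=R$, so $L_0\to\infty$. With the halo, $B\ge e^{\psi(R)}>1$ throughout. Then $\Md$ is bounded below, $\ell$ is bounded above, and $L$ stays bounded.
\end{proof}

For large disks the competition can be decided exactly. Let $J=\sigma^2(1+\alpha\theta)/h$, regarded as a function of $h$. It satisfies $d\ln J/d\ln h\ge2/w^2-1>0$.

\begin{theorem}\label{th:large}
Let $R\to\infty$ along a family of halos with bounded depths $\Psi_R$. Suppose that $\psi_R(r)\to\psi_{\rm in}(r)$ locally uniformly on $r>2$, and that $\psi_R(\xi R)\to\psi_{\rm out}(\xi)$ for $0<\xi\le1$. Put $\Md_{\rm in}=\min_{r>2}Q(r,f_0e^{-2\psi_{\rm in}})$ and $\Md_0=\min_{r>2}Q_0$. Then
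\begin{equation}\label{eq:Lam}
\frac{L}{L_0}\longrightarrow\Lambda=\bigg(\frac{\Md_0}{\Md_{\rm in}}\bigg)^{2}\,\frac72\int_0^1\frac{J(\E e^{\psi_{\rm out}(\xi)})}{J(\E)}\,\xi^{5/2}\,d\xi .
\end{equation}
The limiting fraction of $L$ emitted inside $r=\xi R$ is $O(\xi^{7/2})$. Furthermore:
\begin{enumerate}
\item[(i)] If $\psi_{\rm out}=0$ and $\psi_{\rm in}>0$, then $\Lambda<1$.
\item[(ii)] Suppose that $\Psi_R\to\Psi>0$ and $\psi_{\rm out}(1)\ge\Psi/2$. If $\lambda^2\le27/2$ and $\ln\E+\Psi/2\le0.007$, then
\begin{equation}\label{eq:gain}
\Lambda\ge\Big(1+\frac{\Psi}{2\ln\E}\Big)^{4/9}>1 .
\end{equation}
\item[(iii)] If $\lambda<4$ and $\psi_{\rm out}(1)>0$, then $\Lambda\to\infty$ as $\E\downarrow1$.
\end{enumerate}
\end{theorem}

The bound $\lambda^2\le27/2$ is the marginally stable value in vacuum. Part (ii) requires a limit on how fast $\Md$ can grow with the depth of the halo.

\begin{lemma}\label{lem:P}
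Let $\lambda^2\le27/2$ and $f=f_0e^{-2t}$ with constant $t\ge0$. At any minimizer of $Q$ on $r>2$, the quantity $P=1/(k+2)$ satisfies $P\ge\min\{0.008,\frac94w_\infty^2\}$, where $w_\infty$ is the value of $w$ at $h=\E e^t$.
\end{lemma}

\begin{proof}
All quantities without a subscript are evaluated at the minimizer, where $v=w$ and $dQ/dr=0$. Using $rf'/f=2/(r-2)$, these two conditions give
\begin{equation}\label{eq:P}
P=\frac{(1-y)w^2}{1+w^2}=\frac{2[1-y(r-2)]}{5r-6} .
\end{equation}
Suppose that $P<0.008$. Since $y\le1/2$, we have $w^2<0.0163$. At this and all lower temperatures, $b<0.058$. Also $h\le1+(N+1)\theta=1+bh$, so $h<1.062$ and $\theta<0.025$. It follows that $x_p<0.013$ and $N<2.3$. Equation \eqref{eq:dw} then gives
\begin{equation}\label{eq:slope}
dw^2/d\ln h\ge0.32
\end{equation}
over this range. At the minimizer we also have $\ln\gamma\le0.51w^2$.

Write $B=\E e^tW$, with $W^2=(1-y)/f_0$. The inequality $\ln W^2\ge1-W^{-2}$ yields
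\begin{equation}\label{eq:W}
(1-y)\ln W\ge\frac1r-\frac y2\ge\frac{r^2-6.75r+13.5}{r^3} .
\end{equation}
By \eqref{eq:slope}, $\ln W\le\ln h+\ln\gamma\le3.635w^2$. Hence $P\ge(1/r-y/2)/3.7$.

The cubic $r^2-6.75r+13.5-0.03r^3$ is positive on $[2,24]$. Indeed, its only local minimum, near $r=4.15$, exceeds $0.5$, and its values at $2$ and $24$ are $3.76$ and $12.78$. So $r\le24$ would give $P\ge0.03/3.7>0.008$, contrary to our assumption.

Thus $r>24$, so that $y<0.0235$ and $P>0.96w^2$. By \eqref{eq:P},
\[
\frac1r-\frac y2\ge\frac{1-y(r-2)}r=\frac{5r-6}{2r}\,P\ge2.375P .
\]
With \eqref{eq:W}, this gives $\ln W\ge2.33w^2$. Hence $\ln h-\ln(\E e^t)=\ln W-\ln\gamma\ge1.82w^2$. Finally, \eqref{eq:slope} gives
$w_\infty^2\le(1-0.32\times1.82)w^2<0.42w^2<\frac49P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
The critical radii stay in a compact set, so $\Md\to\Md_{\rm in}$. For fixed $\xi$, the flow at $r=\xi R$ is eventually subsonic, with $\chi\le\Md/Q_0(\xi R)\to0$. At that radius $y\to0$, $f\to e^{-2\psi_{\rm out}}$ and $B\to\E e^{\psi_{\rm out}}$. Lemma~\ref{lem:hyd} then gives $\ell/r^{5/2}\to\E^2J(\E e^{\psi_{\rm out}})$. The temperature is uniformly bounded, and so is $\ell/r^{5/2}$. Dominated convergence in $\xi$ gives
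\[
R^{-7/2}\int_2^{\xi R}\ell\,dr\longrightarrow\E^2\int_0^\xi J\big(\E e^{\psi_{\rm out}(\xi')}\big)\,\xi'^{\,5/2}\,d\xi' .
\]
This proves \eqref{eq:Lam} and the statement about the inner fraction.

In case (i), $Q>Q_0$ at every radius, so $\Md_{\rm in}>\Md_0$ and $\Lambda=(\Md_0/\Md_{\rm in})^2<1$.

For (ii), put $\Md(t)=\min_{r>2}Q(r,f_0e^{-2t})$ and
\[
G(t)=\ln\frac{J(\E e^{t/2})}{J(\E)}-2\ln\frac{\Md(t)}{\Md(0)} .
\]
Since $\psi_{\rm in}\le\Psi$ and $\psi_{\rm out}\ge\Psi/2$, we have $\ln\Lambda\ge G(\Psi)$. The function $\ln\Md(t)$ is locally Lipschitz. Wherever it is differentiable, \eqref{eq:partials} shows that its derivative is $k$, evaluated at a minimizer.

Let $\tilde w$ be the value of $w$ at $h=\E e^{t/2}$. Then $\tilde w\le w_\infty$, and Lemma~\ref{lem:eos} gives $\tilde w^2\le\frac12(\ln\E+t/2)\le0.0035$ for $t\le\Psi$. By Lemma~\ref{lem:P}, $P\ge\frac94\tilde w^2$. Hence, for almost every $t$,
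\[
G'(t)\ge\frac1{\tilde w^2}+\frac72-\frac2P\ge\frac1{9\tilde w^2}\ge\frac{2}{9(\ln\E+t/2)} .
\]
Integrating from $0$ to $\Psi$ gives \eqref{eq:gain}.

For (iii), note that $J(\E)\to0$, while $J(\E e^{\psi_{\rm out}})$ is bounded below and $\Md_{\rm in}$ is bounded above. It remains to bound $\Md_0$ below. The function $Q_0$ increases with $\E$, and at $\E=1$, $\lambda<4$ it is positive and diverges at the horizon. At large $r$ we have $\theta_*\propto1/r$ and $Z\propto\theta_*^{5/2}$ asymptotically, so $Q_0$ tends to a positive limit. Its infimum is therefore positive.
\end{proof}

\subsection{Implications and Limitations}

Theorem~\ref{th:large} separates the two kinds of profile considered in~\cite{C1}. Take first a Hernquist halo with fixed compactness $C=M_{\rm halo}/a_0$ and fixed $R/a_0$. As $R\to\infty$, its potential approaches
\[
\psi=\int_{r/a_0}^\infty\frac{C\,dx}{(1+x)^2-2Cx} .
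\]
The substitution $x\to1/x$ shows that $\psi(a_0)=\Psi/2$, and $4x\le(1+x)^2$ gives $\Psi\le C/(1-C/2)$. So the hypothesis $\psi_{\rm out}(1)\ge\Psi/2$ is exactly the restriction $r_{\rm edge}\le a_0$ imposed in~\cite{C1}. Part (ii) covers the values $\E=1.001$, $\lambda=3.674$ and $C\le0.01$ used there. For large disks it proves the reported enhancement, and extends it to all smaller $\lambda$ and to every profile that meets the same conditions on the potential.

Now take a spike $\rho_{\rm DM}=A(1-4/r)^{\zeta}r^{-\kappa}$ on $4<r<a_0$, with $\zeta\ge0$, $2<\kappa<3$ and $a_0\ge R$. Fix $A>0$ small enough that $m\le r/3$. The spike fit in~\cite{C2} has $\kappa=2.32$. Then $0<\psi_{\rm in}=O(r^{2-\kappa})$ and $\psi_{\rm out}=0$. By part (i), this spike \emph{dims} every sufficiently large disk, although it respects the hierarchy of scales in~\cite{C1}. The same is true of any fixed nonempty halo. In this limit the inner flow contributes a vanishing fraction of the light, so the dominance of the inner region reported in~\cite{C1} cannot persist for large disks.

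For observations, \eqref{eq:sup} gives a test that needs no assumed profile. Suppose that $\E$, $\lambda$, $\dot M$, $R$ and the inclination are known. A luminosity above $\sup_sL[m_s^+]$ or below $\inf_qL[m_q^-]$ then excludes every halo under the chosen ceiling, and no narrower interval has this property. An excess of light does not signal a spike. By Corollary~\ref{cor:red}, it is matched or exceeded, at the same accretion rate and entropy, by DM lying entirely outside the disk.

These results concern the model as formulated in~\cite{C2,PM}. That model has no spin, viscosity or magnetic field, omits light bending, and computes the thickness from the gravity of the BH alone. We have also excluded shocks. Theorem~\ref{th:large} is asymptotic and does not say how large $R$ must be, so it does not test the particular numerical curves of~\cite{C1}. In addition, $H/r$ grows without bound in that limit, so the vertical averaging eventually loses accuracy as a description of real gas. Theorems~\ref{th:order} and~\ref{th:ext} and Proposition~\ref{prop:dim} hold at every $R>4$ and are free of this last difficulty. Whether the ordering survives dissipation and a self-consistent vertical structure remains open.

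\end{document}
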